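\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sT}{{\mathsf T}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assums}[theo]{Assumptions}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp stability of scalar relaxation shocks]{Sharp stability of multidimensional scalar relaxation shocks of small and large amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

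\begin{abstract}
We prove that weak planar Lax shocks of symmetrizable, genuinely coupled relaxation systems with scalar equilibrium model are nonlinearly stable in every dimension $d\ge2$. No spectral, noncharacteristic or multiplicity hypothesis is needed. The distance to a diffusively deformed front decays in $L^p$, $2\le p\le\infty$, at a rate that is optimal for every perturbation of nonzero mass. For smooth noncharacteristic shocks of arbitrary amplitude, with constant multiplicities and a stable Evans function, we show that the same conclusion, including decay in the Sobolev norm of the data, holds if and only if the resolvent is bounded at high frequencies. An example shows that the Evans conditions alone give no algebraic rate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the large-time behavior of planar shocks of relaxation systems with a single conserved quantity,
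\begin{equation}\label{main}
U_t+\sum_{j=1}^dF^j(U)_{x_j}=Q(U),\qquad
U=\begin{pmatrix}u\\ v\end{pmatrix},\quad Q=\begin{pmatrix}0\\ q\end{pmatrix}.
\end{equation}
Here $u\in\RR$, $v,q\in\RR^r$, $d\ge2$, and $F^j$, $q$ are smooth. We write $x=(x_1,\tilde x)$ and
\[
A^j=dF^j,\qquad A(U,\xi)=\sum_j\xi_jA^j(U),\qquad \ell=(1,0),\qquad m=[d/2]+2 .
\]
At an \emph{equilibrium}, a zero of $q$, with $q_v$ invertible, the kernel of $dQ$ is spanned by $\mathbf r=(1,-q_v^{-1}q_u)^\top$. The numbers $a_j=\ell A^j\mathbf r$ are the characteristic speeds of the scalar equilibrium model.

A \emph{profile} is a $C^1$ solution $\bar U(x_1-st)$ with limits $U_\pm$ at $\pm\infty$. Replacing $F^1$ by $F^1-sU$, we take $s=0$. Bars denote evaluation at $\bar U$, and $[u]=u_+-u_-$. The following are assumed throughout.

\begin{assums}\

(A1) Near the closure of the profile there is a smooth symmetric $A^0(U)>0$ with all $A^0A^j$ symmetric. The states $U_\pm$ are equilibria at which $q_v$ is invertible and $A^0dQ$ is symmetric and negative semidefinite.

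(A2) (Genuine coupling) At $U_\pm$, $\mathbf r$ is not an eigenvector of $A(U_\pm,\xi)$ for any $\xi\in\RR^d\setminus\{0\}$.

(A3) (Lax shock) $[u]\ne0$ and $a_1^->0>a_1^+$.
\end{assums}

Fix an equilibrium $U_*$ at which the conditions imposed on $U_\pm$ in (A1)--(A2) hold. We call a profile \emph{$\eps$-weak} if $\|\bar U-U_*\|_{W^{m+4,\infty}}\le\eps$. If $A^1(U_*)$ is invertible, the profile equation reduces this to smallness in $L^\infty$. Weak profiles exist for all small Lax shocks of a genuinely nonlinear equilibrium model, whether or not $A^1$ is invertible \cite{YZ,MTZ}.

The linearized operator is $LU=-\sum_j(\bar A^jU)_{x_j}+d\bar Q\,U$. Its Fourier transform in $\tilde x$ is denoted $L_\eta$, $\eta\in\RR^{d-1}$. When $A^1$ is invertible on the closure of the profile, $D(\lambda,\eta)$ denotes the Evans function of $L_\eta$ (Section \ref{s:evans}). The next conditions are needed only for large amplitudes.

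\begin{assums}\

(H) $A^1$ is invertible on the closure of the profile. Near that set, the eigenvalues of $A(U,\xi)$, $\xi\ne0$, have constant multiplicities.

($\cD$1) $D(\lambda,\eta)\ne0$ for $\Re\lambda\ge0$, $(\lambda,\eta)\ne(0,0)$.

($\cD$2) $\partial_\lambda D(0,0)\neq0$.

($\cD$3) For small $\eta$, the small zero $\lambda_*(\eta)$ of $D$ satisfies $\Re\lambda_*\le-\theta|\eta|^2$, $\theta>0$.

($\cD$4) For some $R$, the resolvent $(\lambda-L_\eta)^{-1}$ exists and is uniformly bounded on $L^2(\RR)$ for $\Re\lambda\ge0$, $|(\lambda,\eta)|\ge R$.
\end{assums}

The expected behavior is that described by Goodman and Miller \cite{GM} for viscous shocks. In an exponentially weighted space, the translational eigenvalue of $L_0$ continues as
\begin{equation}\label{lam}
\lambda_*(\eta)=-i\bar a\cdot\eta-\eta\cdot\beta\eta+O(|\eta|^3),\qquad \bar a_j=[\ell F^j]/[u],
\end{equation}
with $\beta$ real and symmetric. A solution $\tilde U=(\tilde u,\tilde v)$ with data $\tilde U_0$ should then approach $\bar U(x_1-\delta(\tilde x,t))$, where
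\begin{equation}\label{delta}
\delta_t+\bar a\cdot\nabla\delta=\operatorname{div}(\beta\nabla\delta),\qquad
\delta_0=-[u]^{-1}\int(\tilde u_0-\bar u)\,dx_1 .
\end{equation}
Set $\cR=\tilde U-\bar U(x_1-\delta)$ and
\[
\zeta_0=\|\langle x_1\rangle(\tilde U_0-\bar U)\|_{L^1}+\|\tilde U_0-\bar U\|_{H^m},\qquad
\gamma_p=\frac{d-1}2\Big(1-\frac1p\Big)+\frac12 .
\]

\begin{defi}
The profile is \emph{diffusively stable} if $\beta>0$ and, whenever $\zeta_0$ is small enough, there is a unique global solution with $\tilde U-\bar U\in C([0,\infty);H^m)$, and
\begin{align}
\|\cR(t)\|_{L^2}&\le C\zeta_0(1+t)^{-(d-1)/4-1/2},&&t\ge0,\label{r2}\\
\|\cR(t)\|_{L^p}&\le C\zeta_0(1+t)^{-\gamma_p},&&t\ge1,\quad 2\le p\le\infty,\label{rp}\\
\|\cR(t)\|_{H^m}&\le C\zeta_0(1+t)^{-\gamma_2},&&t\ge1.\label{rm}
\end{align}
The constant $C$ and the smallness threshold may depend on the profile.
\end{defi}

\begin{theo}[Weak shocks]\label{t:weak}
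Given \eqref{main} and $U_*$, there is $\eps>0$ such that every $\eps$-weak profile satisfying \textup{(A1)--(A3)} is diffusively stable. If $A^1$ is invertible on its closure, it also satisfies \textup{($\cD$1)--($\cD$3)}.
\end{theo}

\begin{theo}[Arbitrary amplitude]\label{t:large}
A profile satisfying \textup{(A1)--(A3)}, \textup{(H)} and \textup{($\cD$1)--($\cD$3)} is diffusively stable if and only if \textup{($\cD$4)} holds.
\end{theo}

\begin{theo}[Sharpness]\label{t:sharp}
\textup{(i)} For the stable profiles of Theorems \ref{t:weak} and \ref{t:large}, all small data, and $2\le p\le\infty$,
\[
\limsup_{t\to\infty}t^{\gamma_p}\|\cR(t)\|_{L^p}\ge c\,\Big|\int_{\RR^d}(\tilde u_0-\bar u)\,dx\Big|,\qquad c>0 .
\]
\textup{(ii)} There is a system with $d=2$ and a profile satisfying \textup{(A1)--(A3)}, \textup{(H)}, \textup{($\cD$1)--($\cD$3)} for which no estimate $\|\cR(t)\|_{L^2}\le C\zeta_0(1+t)^{-\sigma}$, $\sigma>0$, holds for all small data. This remains so if $H^m$ is replaced in $\zeta_0$ by any $H^k$, $k\ge m$.
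\end{theo}

\subsection{Discussion and open problems}

The closest earlier result is Theorem 1.5 of Kwon and Zumbrun \cite{KZ}. They prove \eqref{r2} for small shocks under (H) and ($\cD$1)--($\cD$3), for data in $H^{[d/2]+3}$, with a loss $t^\sigma$ when $d=2$. They conjecture that the spectral conditions can be verified, and raise the problems of characteristic and of large profiles. Theorem \ref{t:weak} proves the conjecture and removes (H), the loss, and one derivative from the data. It does not require genuine nonlinearity. We take $F^j$, $q$ smooth for convenience.

Stability for particular models is proved in \cite{HY,Li}. The extension \cite{Kw} of \cite{KZ} to systems of conservation laws also assumes spectral stability. Spectral stability of general weak relaxation shocks was known in one dimension \cite{PZ,MZ2}. For viscous shocks, see \cite{Go,GM,HoZ,FS}.

At large amplitude the obstacle has been the nonlinear damping estimate, which controls high Sobolev norms by low ones. For one dimension, see \cite{B} and its references. In several dimensions, Zumbrun \cite{Z} showed that high-frequency resolvent bounds are equivalent to a time-integrated \emph{linear} damping estimate. He obtained the nonlinear estimate in a generic case involving single Airy-type turning points. The large-amplitude problem is listed as open in \cite{SZ}. Proposition \ref{p:damp} derives nonlinear damping, pointwise in time, from (H) and ($\cD$4), with no condition on turning points or trapped rays. Its proof does not use that $u$ is scalar.

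Three ideas drive the proofs. First, we factor the translational mode out of the linearized equations. A Kawashima estimate \cite{SK} then closes with no undifferentiated error in the conserved variable, and a Poincar\'e inequality yields a spectral gap. The weight is the classical one for scalar fronts \cite{Sat}; see \cite{KVW} for a related use of Poincar\'e inequalities. Second, at large amplitude we construct a symmetrizer by averaging along rays, in the manner of Rauch and Taylor \cite{RT}. Third, we straighten the front only in the region $|x_1|\lesssim\sqrt t$, which removes the loss for $d=2$. The underlying cancellation is familiar from \cite{HoZ,KZ,JZ}. The example in Theorem \ref{t:sharp}(ii) uses the trapping mechanism of \cite{Ra,Le}.

We do not treat sonic end states, subshocks, or large profiles that violate (H). It would also be interesting to obtain constants that are uniform in the amplitude.

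\section{Preliminaries}

The letters $C,c,\theta$ denote positive constants that may change from line to line. At fixed $\eta$ we put $\partial_j=i\eta_j$ for $j\ge2$, and Sobolev norms include these derivatives. We set $\|f\|_{H^k_w}=\sum_{|\alpha|\le k}\|w\partial^\alpha f\|_{L^2}$ and $\langle f,\pi\rangle=\int f\cdot\pi\,dx_1$. The \emph{mass} of $f$ is $\int\ell f\,dx_1$. Energy identities are derived for regular solutions and extended by Friedrichs mollification.

\subsection{The end states}
Let $\mathcal P_\pm(\xi)=dQ(U_\pm)-iA(U_\pm,\xi)$. Under (A1)--(A2), it is shown in \cite{SK,UKS} that
\begin{equation}\label{sk}
|e^{t\mathcal P_\pm(\xi)}|\le Ce^{-\theta t|\xi|^2/(1+|\xi|^2)} .
\end{equation}
For small $\xi$, the simple eigenvalue $0$ of $dQ(U_\pm)$ and its projection continue analytically as $\lambda_\pm(\xi)$ and $\Pi_\pm(\xi)$. They satisfy
\begin{equation}\label{ends}
\begin{gathered}
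\lambda_\pm=-ia^\pm\cdot\xi+O(|\xi|^2),\qquad \Re\lambda_\pm\le-\theta|\xi|^2,\\
\Pi_\pm=\mathbf r_\pm\ell+O(|\xi|),\qquad e^{t\mathcal P_\pm}(I-\Pi_\pm)=O(e^{-\theta t}).
\end{gathered}
\end{equation}

\subsection{Weighted linear stability}
Both stability theorems will be deduced from the following property.

\begin{defi}
Condition (L) holds if there is a weight $w(x_1)\ge ce^{c|x_1|}$, with $|w'|\le Cw$, such that:

(L0) As $x_1\to\pm\infty$, the functions $\partial_1^j(\bar U-U_\pm)$, $j\le m+3$, and $w\,\partial_1^j(\bar U-U_\pm)$, $j\le2$, decay exponentially.

(L1) For some $\eta_0>0$ and all $|\eta|\le\eta_0$,
\begin{equation}\label{L1}
\big\|e^{tL_\eta}f-e^{t\lambda_*(\eta)}\langle f,\pi_\eta\rangle\varphi_\eta\big\|_{H^1_w}\le Ce^{-\theta t}\|f\|_{H^1_w}.
\end{equation}
Here $\lambda_*$, $\varphi_\eta\in H^1_w$ and $\pi_\eta\in H^3_{1/w}$ are analytic in $\eta$, with $\lambda_*(0)=0$, $\varphi_0=\bar U'$, $\pi_0=\ell^\top/[u]$ and $\Re\lambda_*\le-\theta|\eta|^2$.

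(L2) For each $\eta_1>0$, $\|e^{tL_\eta}\|_{H^1_w\to H^1_w}\le Ce^{-\theta t}$ uniformly in $|\eta|\ge\eta_1$.
\end{defi}

Under (L1), first-order perturbation theory and the identity $\lambda_*(-\eta)=\overline{\lambda_*(\eta)}$ give \eqref{lam} with $\beta>0$.

\begin{lem}\label{l:pert}
Suppose that \textup{(L0)} holds and that $e^{tL_0}$ decays exponentially on the zero-mass subspace of $H^1_w$. Then \eqref{L1} holds for small $\eta$, with analytic $\lambda_*$, $\varphi_\eta\in H^1_w$ and $\pi_\eta\in(H^1_w)^*$ taking the stated values at $\eta=0$.
\end{lem}

\begin{proof}
Mass is conserved, and $\bar U'$ is stationary with mass $[u]\ne0$. So $e^{L_0}$ has the simple eigenvalue $1$, and the rest of its spectrum lies in a smaller disk. Since $L_\eta-L_0=-i\sum_{j\ge2}\eta_j\bar A^j$ is bounded, $e^{L_\eta}$ is analytic in operator norm. The spectral splitting therefore persists for small $\eta$, and it commutes with $e^{tL_\eta}$.
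\end{proof}

\subsection{The Evans function}\label{s:evans}
In this subsection $A^1$ is invertible on the closure of the profile. The equation $L_\eta f=\lambda f$ is then a regular ODE, with limiting matrices
\[
(A^1_\pm)^{-1}\Big(dQ_\pm-\lambda-i\sum_{j\ge2}\eta_jA^j_\pm\Big).
\]
By \eqref{sk}, these have no imaginary eigenvalue when $\Re\lambda\ge0$ and $(\lambda,\eta)\ne0$. At the origin their only imaginary eigenvalue is $0$. It is simple, and for $\eta=0$ it continues as $-\lambda/a_1^\pm+O(\lambda^2)$. By (A3), the corresponding mode grows away from the shock when $\lambda>0$.

The Evans function is the Wronskian of bases of the solutions decaying at $+\infty$ and at $-\infty$, continued analytically to the origin. We use two standard consequences of the above \cite{MZ1,San}. First, $\bar U$ is smooth and converges exponentially with all derivatives. Second, let $(\lambda,\eta)$ range over a bounded subset of $\{\Re\lambda\ge0\}$, and let $w=e^{\omega\langle x_1\rangle}$ with $\omega>0$ small. Then $\lambda-L_\eta$ is Fredholm of index zero on $L^2_w$, and the eigenvalues of $L_\eta$ there are the zeros of $D$, with multiplicity.

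For large $\kappa$, the operator
\begin{equation}\label{iso}
\kappa\langle\eta\rangle-L_\eta:\ H^{k+1}\to H^k,\qquad H^{k+1}_w\to H^k_w,
\end{equation}
is an isomorphism, uniformly in $\eta$. Indeed, the energy estimate bounds $\langle\eta\rangle f$, and the equation then bounds $f'$. As \eqref{iso} commutes with $L_\eta$, semigroup and resolvent bounds pass between $L^2$ and $H^k$, and between $L^2_w$ and $H^k_w$.

We also use the Gearhart--Pr\"uss theorem in the following form \cite{Pr,HS}. If the generator of a semigroup on a Hilbert space has bounded resolvent on $\Re\lambda\ge0$, then the semigroup decays exponentially. The constants depend only on the resolvent bound and on an a priori bound $Ce^{Ct}$.

\begin{prop}\label{p:evans}
Conditions \textup{($\cD$1)--($\cD$4)} imply \textup{(L)}.
\end{prop}

\begin{proof}
Take $w=e^{\omega\langle x_1\rangle}$ with $\omega$ small, so that (L0) holds. Since $wL_\eta w^{-1}=L_\eta+(w'/w)\bar A^1$, condition ($\cD$4) persists on $L^2_w$. By ($\cD$1) and compactness, the resolvent on $L^2_w$ is uniformly bounded for $\Re\lambda\ge0$, $|\eta|\ge\eta_1$. By ($\cD$1)--($\cD$2), the same holds at $\eta=0$ on the zero-mass subspace. The Gearhart--Pr\"uss theorem and \eqref{iso} give (L2) and the hypothesis of Lemma \ref{l:pert}. The bound on $\Re\lambda_*$ is ($\cD$3). Finally, $\pi_\eta$ is an analytic family of solutions in $L^2_{1/w}$ of the transposed ODE, hence is analytic in $H^3_{1/w}$.
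\end{proof}

\section{Spectral stability of weak shocks}

In this section we prove (L) for weak profiles. Replacing $v$ by $v+q_v^{-1}q_u(U_*)u$ makes $dQ(U_*)$ block diagonal. By the symmetry of $A^0dQ$, it makes $A^0(U_*)$ block diagonal too. After scaling $A^0$ and a further linear change of $v$, we may assume
\[
A^0(U_*)=I,\qquad dQ(U_*)=B_*:=\begin{pmatrix}0&0\\0&-\Sigma\end{pmatrix},\qquad \Sigma=\Sigma^\top>0.
\]
Let $A^j_*=A^j(U_*)$ for $j\ge2$, and $A^1_*=A^1(U_*)-a_1(U_*)I$. These matrices do not depend on the shock speed, and $a_1(U_*)=O(\eps)$ by (A3). Write
\[
A^j_*=\begin{pmatrix}\alpha_j&b_j^\top\\ b_j&A^j_{22}\end{pmatrix},\qquad \alpha_1=0,\qquad \Gamma\xi=\sum_j\xi_jb_j .
\]
Genuine coupling says exactly that $\Gamma$ is injective. Let $e=\ell^\top$.

\subsection{A Kawashima estimate}
Given a weight $\rho(x_1)>0$, let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and real inner product of $L^2(\rho\,dx)$. Let $\|\cdot\|_k$ be the corresponding Sobolev norms. Integration is over $\RR^d$, or over $\RR$ at fixed $\eta$ if the coefficients depend only on $x_1$.

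\begin{lem}\label{l:kaw}
There is $c_0>0$, depending only on $A^j_*$ and $\Sigma$, with the following property. Let $Z=(\psi,z)$ solve
\[
Z_t+\sum_j\cA^j\partial_jZ=B_*Z+G,
\]
where $S$ and $S\cA^j$ are real symmetric, and where $\|\cA^j-A^j_*\|_{W_x^{1,\infty}}$, $\|S-I\|_{W_{x,t}^{1,\infty}}$ and $\|\rho'/\rho\|_{L^\infty}$ are at most $c_0$. Put $G_\alpha=\partial^\alpha G-\sum_j[\partial^\alpha,\cA^j]\partial_jZ$. Then for $k\ge1$ there is a quadratic form $\cK_k$ such that
\begin{gather}
c\|\nabla Z\|_{k-1}^2-C\|z\|^2\le\cK_k(Z)\le C\|Z\|_k^2,\notag\\
\frac d{dt}\cK_k(Z)+c\|\nabla Z\|_{k-1}^2\le C\|z\|^2+C\sum_{|\alpha|<k}\|G_\alpha\|_1^2 .\label{kaw}
\end{gather}
\end{lem}

\begin{proof}
Differentiate the equation and pair it with $S\partial_iZ$. This gives
\[
\frac d{dt}\sum_i(S\partial_iZ,\partial_iZ)\le-c\|\nabla z\|^2+Cc_0\|\nabla Z\|^2+C\|\nabla G\|\,\|\nabla Z\| .
\]
Next, $z_t=-\Gamma\nabla\psi+O(|\nabla z|+|z|+|G|+c_0|\nabla Z|)$ and $\psi_t=O(|\nabla Z|+|G|)$. Integrating by parts in $(z,\Gamma\nabla\psi_t)$ and using the injectivity of $\Gamma$, we obtain
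\[
\frac d{dt}(z,\Gamma\nabla\psi)\le-c\|\nabla\psi\|^2+C\big(\|\nabla z\|^2+\|z\|^2+\|G\|^2\big).
\]
Set $\cK_1=\sum_i(S\partial_iZ,\partial_iZ)+\nu(z,\Gamma\nabla\psi)$, and choose first $\nu$ and then $c_0$ small. For $k>1$ take $\cK_k=\sum_{|\alpha|<k}\nu_1^{|\alpha|}\cK_1(\partial^\alpha Z)$. If $\nu_1$ is small, each term $\|\partial^\alpha z\|^2$ with $\alpha\ne0$ is absorbed by the preceding order.
\end{proof}

\subsection{Structure of weak profiles}
The integral estimates in the next proof are akin to the internal estimates of \cite{MTZ}. Localizing them gives pointwise information.

\begin{lem}\label{l:prof}
For an $\eps$-weak profile with $\eps$ small, $\bar u'$ never vanishes, and
\begin{equation}\label{prof}
|\bar v'|+\sum_{j=2}^5|\partial_1^j\bar U|\le C\eps^{1/2}|\bar u'| .
\end{equation}
Moreover, $\bar u''/\bar u'\to\mu_\pm$ as $x_1\to\pm\infty$, where $\mu_+<0<\mu_-$.
\end{lem}

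\begin{proof}
The function $\Phi=(\psi,z)=\bar U'$ solves
\begin{equation}\label{Phi}
(\bar A^1\Phi)'=d\bar Q\,\Phi,\qquad \ell\bar A^1\Phi=0 .
\end{equation}
Consider any solution of \eqref{Phi}, or of its constant-coefficient limit at $U_\pm$, whose derivatives of order at most $k+1$ are $O(e^{c_0|x_1|/4})$. Here $1\le k\le5$. Fix $y\in\RR$ and use the weight $e^{-c_0|x_1-y|}$.

The constraint gives $b_1\cdot z=O(\eps|\Phi|)$. The last $r$ equations read
\[
b_1\psi'+A^1_{22}z'=-\Sigma z+O(\eps)(|\Phi|+|\Phi'|).
\]
Pairing with $z$, and decreasing $c_0$ if necessary, we find $\|z\|^2\le C\eps\|\Phi\|_1^2$. The stationary case of \eqref{kaw} with $\eta=0$ gives $\|\Phi'\|_{k-1}^2\le C\|z\|^2+C\eps^2\|\Phi\|_k^2$. Hence
\[
\|z\|^2+\|\Phi'\|_{k-1}^2\le C\eps\|\psi\|^2 .
\]
Hardy's inequality $\|\psi-\psi(y)\|\le2c_0^{-1}\|\psi'\|$ now yields $\|\psi\|\le C|\psi(y)|$. Thus $\psi$ vanishes nowhere unless $\Phi\equiv0$. Sobolev embedding near $y$, with $k=5$, gives \eqref{prof}.

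Let $\mathcal V$ be the space of solutions of the limit problem at $U_+$ that obey the above growth condition with $k=1$. The map $\Phi\mapsto\psi(0)$ is injective on $\mathcal V$. By \eqref{prof}, for any $y_n\to+\infty$ a subsequence of $\bar U'(\cdot+y_n)/\bar u'(y_n)$ converges in $C^3_{\rm loc}$ to a nonzero element of $\mathcal V$. So $\mathcal V$ is one-dimensional. Being translation invariant, it is spanned by a function $e^{\mu_+x_1}\Phi_+$, and therefore $\bar u''/\bar u'\to\mu_+$.

If $\mu_+=0$, then $\Phi_+$ is a multiple of $\mathbf r_+$, and the constraint gives $a_1^+=0$, contrary to (A3). Since $\bar u'$ has one sign and is integrable, $\mu_+<0$. The argument at $-\infty$ is the same.
\end{proof}

\subsection{Factoring out the translational mode}

\begin{prop}\label{p:weak}
For small $\eps$, every $\eps$-weak profile satisfies \textup{(L)} with $w=|\bar u'|^{-1/2}$.
\end{prop}

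\begin{proof}
Let $\rho=|\bar u'|$. By Lemma \ref{l:prof}, $\rho$ decays exponentially and $|\partial_1^j(\bar U-U_\pm)|\le C\rho$ for $\pm x_1\ge0$, $j\le5$. Interpolation with the $W^{m+4,\infty}$ bound gives (L0). Since $\rho'/\rho\to\mu_\pm$, Hardy's inequality on the two half-lines gives
\begin{equation}\label{poinc}
\|\psi\|\le C\|\psi'\|\qquad\text{if }\int\rho\psi\,dx_1=0 .
\end{equation}

In the equation $U_t=LU$, substitute
\[
U=\bar u'\,\sT Z,\qquad \sT=\begin{pmatrix}1&0\\ \bar v'/\bar u'&I\end{pmatrix},\qquad Z=(\psi,z).
\]
Then $\|U\|_{H^1_w}\sim\|Z\|_1$, and
\begin{equation}\label{Z}
Z_t+\sum_j\cA^j\partial_jZ=\cB Z,
\end{equation}
where
\[
\cA^j=\sT^{-1}\bar A^j\sT,\qquad
\cB=\sT^{-1}\big(d\bar Q\,\sT-\rho^{-1}(\rho\bar A^1\sT)'\big).
\]
This system has the symmetrizer $S=\sT^\top\bar A^0\sT$. By \eqref{prof}, $\cA^j-A^j_*$ and $S-I$ are $O(\eps^{1/2})$ in $W^{4,\infty}$, while $\cB-B_*$ and $\rho'/\rho$ are $O(\eps^{1/2})$ in $W^{3,\infty}$. We also have three exact identities:
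\begin{equation}\label{ids}
\cB e=0,\qquad \ell\big(\rho\cB+(\rho\cA^1)'\big)=0,\qquad \ell\cA^1e=0 .
\end{equation}
The first expresses $L\bar U'=0$. The second follows from $\ell\,\sT^{-1}=\ell$ and $\ell\,d\bar Q=0$. The third is $\ell\bar A^1\bar U'=0$.

By the second identity, the first row of \eqref{Z} is
\[
(\rho\psi)_t+\sum_j\partial_j(\rho\,\ell\cA^jZ)=0 .
\]
Multiply by $\psi$ and integrate. The terms $(\ell\cA^je\,\psi,\partial_j\psi)$ vanish: for $j=1$ by \eqref{ids}, and for $j\ge2$ because $\ell\cA^je$ is real and independent of $x_j$. Therefore
\[
\tfrac12\tfrac d{dt}\|\psi\|^2=(z,\Gamma\nabla\psi)+O(\eps^{1/2})\|z\|\,\|\nabla\psi\| .
\]
Since $\cB e=0$, the remaining rows are
\[
z_t+\Gamma\nabla\psi+\sum_jA^j_{22}\partial_jz=-\Sigma z+O(\eps^{1/2})(|z|+|\nabla Z|).
\]
Pair these with $z$ and add. The terms $(z,\Gamma\nabla\psi)$ cancel, leaving
\begin{equation}\label{zero}
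\frac d{dt}\|Z\|^2+c\|z\|^2\le C\eps^{1/2}\|\nabla Z\|^2 .
\end{equation}

Now apply Lemma \ref{l:kaw} with $G=(\cB-B_*)Z$ and $k\le3$. As $G$ does not involve $\psi$, we have $\|G_\alpha\|_1\le C\eps^{1/2}(\|z\|+\|\nabla Z\|_{k-1})$. Take $M$ large and then $\eps$ small. The energy $\mathcal E=M\|Z\|^2+\cK_k(Z)\sim\|Z\|_k^2$ then satisfies
\begin{equation}\label{key}
\frac d{dt}\mathcal E+c\big(\|z\|^2+\|\nabla Z\|_{k-1}^2\big)\le0 .
\end{equation}
Since $\|\nabla Z\|\ge|\eta|\,\|\psi\|$, it follows that
\[
\|e^{tL_\eta}\|_{H^1_w\to H^1_w}\le Ce^{-\theta\min(1,|\eta|^2)t}.
\]
This proves (L2). For $\eta=0$, \eqref{poinc} and \eqref{key} give exponential decay on the zero-mass subspace. Lemma \ref{l:pert} gives \eqref{L1}, and the last display gives $\Re\lambda_*\le-\theta|\eta|^2$.

It remains to show that $\pi_\eta$ is regular. The transpose of \eqref{Z} with respect to $\rho\,dx$ is a system of the same form, with coefficients
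\[
-(\cA^j)^\top,\qquad \cB^\top+\rho^{-1}(\rho(\cA^1)^\top)',
\]
and symmetrizer $S^{-1}$. It again satisfies \eqref{ids}, the first two identities being exchanged. Hence \eqref{key} holds for it with $k=3$. The proof of Lemma \ref{l:pert} yields an analytic family of eigenfunctions $\pi'_\eta\in H^3_{1/w}$ of the transpose of $L_\eta$, with $\pi'_0=\pi_0$. Since $\langle\varphi_\eta,\pi_\eta'\rangle$ is close to $1$, the eigenvalue is $\lambda_*(\eta)$. Pairing \eqref{L1} with $\pi'_\eta$ and letting $t\to\infty$ shows that $\pi_\eta=\pi'_\eta/\langle\varphi_\eta,\pi'_\eta\rangle$.
\end{proof}

\section{Low-frequency estimates}

Assume (L). We pass from weighted to unweighted data by comparison with the end states.

\subsection{Comparison with constant coefficients}
Let $L^\pm_\eta$ be the limits of $L_\eta$, and put $\cS_\pm(t)=e^{tL_\eta^\pm}$. Choose smooth $\chi_\pm$ with $\chi_++\chi_-=1$ and $\chi_\pm=1$ for $\pm x_1\ge1$. For $f\in H^2(\RR)$, set $Y_\pm(t)=\cS_\pm(t)f$. Duhamel's formula gives
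\begin{gather}
e^{tL_\eta}f=\sum_\pm\chi_\pm Y_\pm(t)+\int_0^te^{(t-\tau)L_\eta}E(\tau)\,d\tau,\label{par}\\
E=\sum_\pm\Big((L_\eta-L_\eta^\pm)(\chi_\pm Y_\pm)-\chi_\pm'A^1_\pm Y_\pm\Big).\notag
\end{gather}
By (L0), $\|E\|_{H^1_w}\le C\sum_\pm\|Y_\pm\|_{H^2}$. With \eqref{sk} and (L2), this shows that for each $\eta_1>0$,
\begin{equation}\label{mid}
\|e^{tL_\eta}f\|_{L^2}\le Ce^{-\theta t}\|f\|_{H^2},\qquad|\eta|\ge\eta_1 .
\end{equation}

\subsection{Sources in divergence or relaxation form}
We now consider
\begin{equation}\label{src}
f=\sum_{j=1}^d\partial_jg^j+\begin{pmatrix}0\\ g^0\end{pmatrix},\qquad g=(g^0,\dots,g^d).
\end{equation}

\begin{prop}\label{p:low}
If $\eta_0$ is small, $|\eta|\le\eta_0$, $g\in L^1(\RR)$ and $f\in H^2(\RR)$, then
\[
\|e^{tL_\eta}f\|_{H^1}\le C(1+t)^{-1/2}e^{-\theta|\eta|^2t}\|g\|_{L^1}+Ce^{-\theta t}\|f\|_{H^2}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: constant coefficients.} Write $\cS_\pm=\cS^I_\pm+\cS^{II}_\pm$. Here $\cS^I_\pm$ has multiplier $\kappa(\xi_1)e^{t\lambda_\pm}\Pi_\pm$, where $\xi=(\xi_1,\eta)$ and $\kappa$ is a smooth cutoff equal to $1$ near $0$, with small support. The multiplier of $\cS_\pm^{II}$ is $O(e^{-\theta t})$. By \eqref{ends} and \eqref{src}, $|\Pi_\pm\hat f|\le C|\xi|\,\|g\|_{L^1}$. Hence
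\begin{equation}\label{far}
\|Y_\pm(t)\|_{H^2}\le C(1+t)^{-3/4}e^{-\theta|\eta|^2t}\|g\|_{L^1}+Ce^{-\theta t}\|f\|_{H^2}.
\end{equation}

Since $\partial_{\xi_1}(\lambda_\pm+ia_1^\pm\xi_1)=O(|\xi|)$, two integrations by parts in $\xi_1$ bound the kernel of $\cS^I_\pm(t)$ by $Ce^{-\theta|\eta|^2t}\Theta_\pm(t,x_1)$, where
\[
\Theta_\pm(t,x_1)=(1+t)^{-1/2}\Big(1+\frac{|x_1-a_1^\pm t|^2}{1+t}\Big)^{-1}.
\]
Because $a_1^\pm\ne0$, we have $\sup_y\int_0^\infty\Theta_\pm(t,y)\,dt<\infty$. To see this, treat separately the times with $|y|/2\le|a_1^\pm|t\le2|y|$; at all other times $\Theta_\pm\le C(1+t)^{-3/2}$. Therefore
\[
\Xi(t):=e^{-\theta t}\|g\|_{L^1}+\sum_\pm\int\Theta_\pm(t,-y)|g(y)|\,dy
\]
satisfies
\begin{equation}\label{Xi}
\Xi(t)\le C(1+t)^{-1/2}\|g\|_{L^1},\qquad\int_0^\infty\Xi\,dt\le C\|g\|_{L^1}.
\end{equation}
Let $\tilde g$ be any function with $|\tilde g|\le C|g|$. For $\cS^I_\pm$ use $\Theta_\pm(t,x_1-y)\le C\langle x_1\rangle^2\Theta_\pm(t,-y)$, and for $\cS^{II}_\pm$ use $L^1\subset H^{-1}$. We get
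\begin{equation}\label{loc}
|\langle\cS_\pm(t)\tilde g,\phi\rangle|\le Ce^{-\theta|\eta|^2t}\,\Xi(t)\,\|\langle x_1\rangle^3\phi\|_{H^1}.
\end{equation}
The same bound holds for $\langle Y_\pm,\phi\rangle$, with $H^2$ in place of $H^1$.

\emph{Step 2: the critical mode.} Insert \eqref{L1} into \eqref{par}. By \eqref{far}, all terms obey the asserted bound except possibly $I(t)\varphi_\eta$, where
\[
I(t)=\int_0^te^{\lambda_*(t-\tau)}\langle E(\tau),\pi_\eta\rangle\,d\tau .
\]
Call a function of $\tau$ \emph{negligible} if it is $O(|\eta|e^{-\theta|\eta|^2\tau}\Xi(\tau))$. By \eqref{Xi}, its contribution to $I$ is at most
\[
C|\eta|e^{-\theta|\eta|^2t}\|g\|_{L^1}\le C(1+t)^{-1/2}e^{-\theta|\eta|^2t/2}\|g\|_{L^1}.
\]
We have $\|\pi_\eta-\pi_0\|_{H^3_{1/w}}\le C|\eta|$. After moving the derivative in $E$ onto the test function, (L0) and \eqref{loc} show that $\langle E,\pi_\eta-\pi_0\rangle$ is negligible. The functional $\pi_0$ annihilates $x_1$-derivatives and relaxation terms. Thus, up to negligible terms,
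\[
\langle E,\pi_\eta\rangle=-[u]^{-1}\sum_\pm\int\chi_\pm'\,\ell A^1_\pm Y_\pm\,dx_1 .
\]

\emph{Step 3: the flux is a time derivative.} Put $k_\pm=(0,q_v(U_\pm)^{-1}g^0)^\top$ and $g_\pm=g^1+A^1_\pm k_\pm$. Then
\[
f=L_\eta^\pm k_\pm+\partial_1g_\pm+\sum_{j\ge2}i\eta_j(g^j+A^j_\pm k_\pm).
\]
We have $\cS_\pm L^\pm_\eta k_\pm=\partial_t\cS_\pm k_\pm$. The conservation law gives
\[
\ell A^1_\pm\partial_1\cS_\pm g_\pm=-\partial_t\,\ell\cS_\pm g_\pm-\sum_{j\ge2}i\eta_j\,\ell A^j_\pm\cS_\pm g_\pm .
\]
Hence, up to negligible terms, $\langle E,\pi_\eta\rangle=-[u]^{-1}\Upsilon'(\tau)$, where
\[
\Upsilon(\tau)=\sum_\pm\int\chi'_\pm\,\ell\big(A^1_\pm\cS_\pm(\tau)k_\pm-\cS_\pm(\tau)g_\pm\big)\,dx_1 .
\]
Now $\Upsilon(0)=-\int(\chi_+'+\chi_-')\ell g^1=0$, and $|\Upsilon|\le Ce^{-\theta|\eta|^2\tau}\Xi$ by \eqref{loc}. Integration by parts gives
\[
\int_0^te^{\lambda_*(t-\tau)}\Upsilon'\,d\tau=\Upsilon(t)+\int_0^te^{\lambda_*(t-\tau)}\lambda_*\Upsilon\,d\tau .
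\]
The function $\lambda_*\Upsilon$ is negligible, and \eqref{Xi} bounds $\Upsilon(t)$ as required.
\end{proof}

A function $f$ of zero mass has the form \eqref{src}, with $g^1=e\int_{-\infty}^{x_1}\ell f$ and
\begin{equation}\label{mom}
\|g\|_{L^1}\le C\|\langle x_1\rangle f\|_{L^1}.
\end{equation}

\begin{cor}\label{c:evans}
If \textup{(L)} holds and $A^1$ is invertible on the closure of the profile, then \textup{($\cD$1)--($\cD$3)} hold.
\end{cor}

\begin{proof}
By Section \ref{s:evans}, zeros of $D$ in $\Re\lambda\ge0$ correspond to smooth, exponentially decaying eigenfunctions and generalized eigenfunctions. For $\eta\ne0$ these are excluded by \eqref{mid}. For $\eta=0$, Proposition \ref{p:low} and \eqref{mom} exclude eigenfunctions of zero mass. Since $L_0f$ always has zero mass and $\bar U'$ does not, the only eigenvalue is $0$, and it is algebraically simple. Finally, $\varphi_\eta$ decays at a uniform exponential rate, so $\lambda_*(\eta)$ from (L1) is the zero in ($\cD$3).
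\end{proof}

\section{Damping and high frequency estimates}

Write $L=-\sum_j\bar A^j\partial_j+B$, with $B=d\bar Q-(\bar A^1)'$.

\begin{prop}[Damping estimate]\label{p:damp}
Suppose that the profile is $\eps$-weak with $\eps$ small, or that \textup{(H)} and \textup{($\cD$4)} hold. There is $\eps_1>0$ with the following property. Let $\|\tilde U-\bar U\|_{H^m}+\|\tilde U_t\|_{L^\infty}\le\eps_1$ on a time interval starting at $0$, let $1\le k\le m$, and let
\begin{equation}\label{W}
W_t+\sum_jA^j(\tilde U)\partial_jW=BW+G .
\end{equation}
Then on that interval
\[
\|W(t)\|_{H^k}^2\le Ce^{-\theta t}\|W(0)\|_{H^k}^2+C\int_0^te^{-\theta(t-\tau)}\big(\|W\|_{L^2}^2+\|G\|_{H^k}^2\big)d\tau .
\]
\end{prop}

\subsection{Weak shocks}
This case is the usual Kawashima estimate, as in \cite{KZ}. Apply Lemma \ref{l:kaw} with $\rho=1$, $S=A^0(\tilde U)$ and forcing $(B-B_*)W+G$. Since $m>d/2+1$, Sobolev product estimates give
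\[
\|G_\alpha\|_{H^1}\le C(\eps+\eps_1)\|W\|_{H^k}+C\|G\|_{H^k}.
\]
Also,
\begin{equation}\label{L2}
\frac d{dt}\|W\|_{L^2}^2\le C(\|W\|_{H^1}+\|G\|_{L^2})\|W\|_{L^2}.
\end{equation}
Gronwall's inequality for $\cK_k(W)+M\|W\|_{L^2}^2$, with $M$ large, proves the proposition.

\subsection{A symmetrizer for large shocks}
Assume (H). For the rest of this section, $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and Hermitian product of $L^2(\RR^d)$. Write $A(U,\xi)=\sum_l\tau_l\Pi_l$ for the spectral decomposition. Symbols are evaluated at $\bar U$ unless otherwise indicated.

Let $\Lambda=(1-\Delta)^{1/2}$ and $\cL=\Lambda^kL\Lambda^{-k}$. Modulo order $-1$, $\cL$ has symbol $-i\bar A(x_1,\xi)+b(x_1,\xi)$, with $b$ homogeneous of degree $0$. It generates a group on every Sobolev space. We consider smooth homogeneous symbols of $(x_1,\xi)$ whose derivatives are all bounded on $|\xi|=1$, and we cut them off near $\xi=0$. Call a symbol $h$ of degree $0$ \emph{adapted} if $h\bar A=\bar A^*h$, that is, if $h=\sum_l\Pi_l^*h\Pi_l$. The matrix $\bar A^0$ is adapted.

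\begin{lem}\label{l:ray}
There are positive Hermitian adapted symbols $h(t)$, $t\ge0$, such that
\begin{equation}\label{packet}
\big(h(t,\cdot,\xi)\phi,\phi\big)=\lim_{n\to\infty}\big(\bar A^0e^{t\cL}f_n,e^{t\cL}f_n\big),\qquad f_n=e^{in\xi\cdot x}\phi,
\end{equation}
for all $\phi\in C_c^\infty$ and $\xi\ne0$. Suppose that $h(t_*)\le\frac12\bar A^0$ for some $t_*>0$. Then there is an operator $H$ of order $0$, with Hermitian adapted principal symbol $h_*\ge c>0$, such that
\begin{equation}\label{lyap}
\Re\big((H\cL+\cL^*H)Y,Y\big)\le-c\|Y\|^2+C\|Y\|_{H^{-1/2}}^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $h$ be adapted, let $h_{-1}$ have degree $-1$, and put $H=\operatorname{Op}(h+h_{-1})$. Then $H\cL+\cL^*H$ has order $0$. Its principal symbol is $\cT'h-i(h_{-1}\bar A-\bar A^*h_{-1})$, where
\[
\cT'h=(\bar A^1)^*\partial_{x_1}h-\partial_{\xi_1}h\,\partial_{x_1}\bar A+hb+\big(b+\partial_{x_1}\bar A^1\big)^*h .
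\]
The $(l,l')$ block of the term in $h_{-1}$ is $-i(\tau_{l'}-\tau_l)\Pi_l^*h_{-1}\Pi_{l'}$. We may therefore choose $h_{-1}$, linearly in $h$, to cancel the off-diagonal blocks of $\cT'h$. Denote the resulting operator by $\cQ(h)$, and set $\cT h=\sum_l\Pi_l^*(\cT'h)\Pi_l$. Then
\begin{equation}\label{Q}
\cQ(h)\cL+\cL^*\cQ(h)=\cQ(\cT h)\quad\text{modulo order }-1 .
\end{equation}

Put $h_l=\Pi_l^*h\Pi_l$. Constant multiplicity gives $\Pi_l(\partial\bar A)\Pi_l=(\partial\tau_l)\Pi_l$ for any first derivative $\partial$. It follows that
\[
(\cT h)_l=\Pi_l^*(X_lh_l)\Pi_l+(\text{terms of order zero in }h),
\]
where $X_l=\partial_{\xi_1}\tau_l\,\partial_{x_1}-\partial_{x_1}\tau_l\,\partial_{\xi_1}$. The field $X_l$ commutes with dilations in $\xi$, so it induces a field on $\RR\times S^{d-1}$, bounded with all derivatives. The first term above is a covariant derivative along $X_l$ on the bundle of forms satisfying $h_l=\Pi_l^*h_l\Pi_l$. Hence
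\[
\partial_th=\cT h,\qquad h(0)=\bar A^0,
\]
is a linear transport system with diagonal principal part. Integration along characteristics solves it in the class of adapted symbols, with bounds locally uniform in $t$.

By \eqref{Q}, the $\tau$-derivative of $(\cQ(h(t-\tau))e^{\tau\cL}f,e^{\tau\cL}f)$ is $O(\|f\|_{H^{-1/2}}^2)$ for $0\le\tau\le t$. Thus
\[
(\cQ(h(t))f,f)=(\bar A^0e^{t\cL}f,e^{t\cL}f)+O_t(\|f\|^2_{H^{-1/2}}).
\]
Taking $f=f_n$ gives \eqref{packet}. Since $e^{t\cL}$ is a group, \eqref{packet} shows that $h(t)$ is Hermitian and $h(t)\ge ce^{-Ct}$.

Finally, let $h_*=\int_0^{t_*}h(t)\,dt$ and $H=\cQ(h_*)$. Then $\cT h_*=h(t_*)-\bar A^0\le-\frac12\bar A^0$, and \eqref{lyap} follows from \eqref{Q} and G\aa rding's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{p:damp} for large shocks}
By ($\cD$4), the Gearhart--Pr\"uss theorem and \eqref{iso}, we have $\|e^{t\cL}f\|\le Ce^{-\theta t}\|f\|$ whenever $\hat f$ is supported in $|\eta|\ge R$. If $(\xi_2,\dots,\xi_d)\ne0$, the part of $f_n$ with $|\eta|<R$ tends to zero in $L^2$. So \eqref{packet} gives $h(t)\le Ce^{-2\theta t}$ for such $\xi$, and by continuity for all $\xi\neq0$. Lemma \ref{l:ray} therefore provides $H$.

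Let $Y=\Lambda^kW$, $\Delta^j=A^j(\tilde U)-\bar A^j$ and $\cL_1=-\sum_j\Delta^j\partial_j$. The commutator estimate $\|[\Lambda^k,a]f\|\le C\|a\|_{H^m}\|f\|_{H^{k-1}}$ gives
\[
Y_t=(\cL+\cL_1)Y+G_1,\qquad\|G_1\|\le C\eps_1\|Y\|+C\|G\|_{H^k}.
\]
We adapt $h_*$ to the perturbed state by adding
\[
h_1=\sum_l\Pi_l(\tilde U,\xi)^*\,h_*\,\Pi_l(\tilde U,\xi)-h_* .
\]
On $|\xi|=1$, the symbol $h_1$ and its $\xi$-derivatives are $O(\eps_1)$ in $W^{1,\infty}_{x,t}$.

We use the following facts of paradifferential calculus \cite[Chapters 5--6]{Me}. Let $a$, $a'$ be symbols of degrees $n$, $n'$ that are Lipschitz in $x$. Then $T_a$ has order $n$, $T_a^*-T_{a^*}$ has order $n-1$, and $T_aT_{a'}-T_{aa'}$ has order $n+n'-1$. The operator norms are bounded by the Lipschitz seminorms of the symbols, and by their product in the last case. For a function $a(x)$, $\|(a-T_a)\partial_jf\|\le C\|a\|_{W^{1,\infty}}\|f\|$. If $a$ is smooth with bounded derivatives, then $\operatorname{Op}(a)-T_a$ has order $n-1$.

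Put $\tilde H=H+T_{h_1}$, $\tilde\cL=\cL+\cL_1$ and $\tilde A=A(\tilde U,\xi)$. Then
\[
(\tilde H\tilde\cL+\tilde\cL^*\tilde H)-(H\cL+\cL^*H)
=H\cL_1+\cL_1^*H+T_{h_1}\tilde\cL+\tilde\cL^*T_{h_1}.
\]
Each product on the right has a factor whose symbol is $O(\eps_1)$ in Lipschitz norm. Up to an operator of norm $O(\eps_1)$ on $L^2$, the sum is therefore the paradifferential operator with symbol
\[
-i\big((h_*+h_1)\tilde A-\tilde A^*(h_*+h_1)\big)+i\big(h_*\bar A-\bar A^*h_*\big).
\]
Both brackets vanish. Since $T_{\partial_th_1}$ also has norm $O(\eps_1)$, \eqref{lyap} yields
\[
\frac d{dt}\Re(\tilde HY,Y)\le-c\|Y\|^2+C\|Y\|_{H^{-1/2}}^2+C\|G\|_{H^k}^2 .
\]
By interpolation, $\|Y\|_{H^{-1/2}}\le\nu\|Y\|+C_\nu\|W\|$ for every $\nu>0$. So, by G\aa rding's inequality, $\Re(\tilde HY,Y)+M\|W\|^2$ is equivalent to $\|W\|_{H^k}^2$ for large $M$. Together with \eqref{L2}, Gronwall's inequality finishes the proof. \qed

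\subsection{Bounds on the solution operator}
Let $P$ be a smooth, real, even Fourier multiplier in $\tilde x$, equal to $1$ for $|\eta|\le\eta_0/2$ and supported in $|\eta|\le\eta_0$.

\begin{cor}\label{c:lin}
Assume \textup{(L)} and the conclusion of Proposition \ref{p:damp}, and let $2\le p\le\infty$. If $f$ has the form \eqref{src} on $\RR^d$, then
\begin{equation}\label{lin1}
\|e^{tL}f\|_{L^p}\le C(1+t)^{-\gamma_p}\|g\|_{L^1\cap H^m}.
\end{equation}
For general $f$, let $\delta$ solve \eqref{delta} with $\delta_0=-[u]^{-1}\int\ell f\,dx_1$. Then
\begin{equation}\label{lin2}
\|e^{tL}f+(P\delta)\bar U'\|_{L^p}\le C(1+t)^{-\gamma_p}\big(\|\langle x_1\rangle f\|_{L^1}+\|f\|_{H^{m-1}}\big).
\end{equation}
\end{cor}

\begin{proof}
By interpolation it suffices to take $p=2,\infty$. Note that $m-1\ge2$ and $H^{m-1}\subset L^\infty$. Estimate \eqref{mid} and Proposition \ref{p:damp}, with $\tilde U=\bar U$, give
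\[
\|e^{tL}(1-P)f\|_{H^{m-1}}\le Ce^{-\theta t}\|f\|_{H^{m-1}}.
\]
For $Pe^{tL}f$, take the $L^2_\eta$ norm (if $p=2$) or the $L^1_\eta$ norm (if $p=\infty$) of the bound in Proposition \ref{p:low}. Since $\|\hat g(\cdot,\eta)\|_{L^1}\le\|g\|_{L^1}$, we obtain \eqref{lin1}.

For \eqref{lin2}, the function $\hat f+\hat\delta_0\bar U'$ has zero mass at each $\eta$. So \eqref{mom} and Proposition \ref{p:low} apply to it. By (L1) and \eqref{lam},
\[
\big\|e^{tL_\eta}\bar U'-e^{-t(i\bar a\cdot\eta+\eta\cdot\beta\eta)}\bar U'\big\|_{H^1}
\le C(|\eta|+t|\eta|^3)e^{-\theta|\eta|^2t}+Ce^{-\theta t}.
\]
Integrate in $\eta$ as before, using $|\hat\delta_0|\le C\|f\|_{L^1}$.
\end{proof}

\section{Nonlinear decay and asymptotic behavior}

\begin{prop}\label{p:nl}
Condition \textup{(L)} and the conclusion of Proposition \ref{p:damp} imply diffusive stability.
\end{prop}

Combined with Propositions \ref{p:weak} and \ref{p:damp} and Corollary \ref{c:evans}, this proves Theorem \ref{t:weak}. Combined with Propositions \ref{p:evans} and \ref{p:damp}, it proves the sufficiency of ($\cD$4) in Theorem \ref{t:large}.

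\begin{proof}
Let $\delta^\flat=P\delta$. Since $\|\delta_0\|_{L^1}\le C\zeta_0$, heat kernel bounds give, for $1\le p\le\infty$ and every $\alpha$,
\begin{equation}\label{heat}
\|\partial_{t,\tilde x}^\alpha\delta^\flat\|_{L^p(\RR^{d-1})}\le C_\alpha\zeta_0(1+t)^{-\gamma_p+(1-|\alpha|)/2}.
\end{equation}
Define $\check U=\bar U(x_1-\delta^\flat)$, $W=\tilde U-\check U$, and
\[
\zeta(t)=\sup_{0\le\tau\le t}(1+\tau)^{\gamma_2}\|W(\tau)\|_{H^m}.
\]
Since $m>d/2+1$, the solution exists, and $\zeta$ is continuous, for as long as $\zeta$ stays small \cite{Ma}. Also $\zeta(0)\le C\zeta_0$. We claim that
\begin{equation}\label{claim}
\zeta(t)\le C\big(\zeta_0+\zeta(t)^2\big)
\end{equation}
while $\zeta$ is small.

\emph{Step 1: straightening the front.} Take $\chi\in C_c^\infty(\RR)$ equal to $1$ on $[-1,1]$, and set
\[
\phi(x,t)=\chi\Big(\frac{x_1}{\sqrt{1+t}}\Big)\delta^\flat(\tilde x,t),\qquad X=(x_1+\phi,\tilde x),\qquad J=1+\phi_{x_1}.
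\]
By \eqref{heat},
\begin{equation}\label{phi}
\|\nabla_{t,x}\phi\|_{L^2}\le C\zeta_0(1+t)^{1/4-\gamma_2},\qquad
\|\nabla_{t,x}\phi\|_{W^{m,\infty}}\le C\zeta_0(1+t)^{-d/2}.
\end{equation}
In particular $X$ is a diffeomorphism, and composition with it is uniformly bounded, with bounded inverse, on $L^p$ and $H^m$.

Let $U=\tilde U\circ X-\bar U$. The difference $U-W\circ X=\bar U(x_1+\phi-\delta^\flat)-\bar U(x_1)$ vanishes for $|x_1|\le\sqrt{1+t}$. By (L0),
\begin{equation}\label{tail}
\|U-W\circ X\|_{H^m}+\|(\phi-\delta^\flat)\bar U'\|_{H^m}\le C\zeta_0e^{-c\sqrt t}.
\end{equation}

The function $\hat U=\bar U+U$ satisfies
\[
\partial_t(J\hat U)+\partial_1\Big(F^1(\hat U)-\phi_t\hat U-\sum_{j\ge2}\phi_{x_j}F^j(\hat U)\Big)+\sum_{j\ge2}\partial_j\big(JF^j(\hat U)\big)-JQ(\hat U)=0 .
\]
With $\bar U$ in place of $\hat U$, the left side equals
\[
-\phi_t\bar U'-\sum_{j\ge1}\phi_{x_j}\bar A^j\bar U'=-(\partial_t-L)(\phi\bar U').
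\]
Subtracting, we find that $V=JU-\phi\bar U'$ solves
\begin{equation}\label{V}
(\partial_t-L)V=\sum_j\partial_jN^j+\begin{pmatrix}0\\ N^0\end{pmatrix}.
\end{equation}
Here, with $\Delta F^j=F^j(\hat U)-F^j(\bar U)$,
\begin{gather*}
N^0=J\big(q(\hat U)-q(\bar U)-d\bar q\,U\big),\qquad N^j=J(\bar A^jU-\Delta F^j)\quad(j\ge2),\\
N^1=J\bar A^1U-\Delta F^1+\phi_tU+\sum_{j\ge2}\phi_{x_j}\Delta F^j .
\end{gather*}
Thus $N=O(|U|^2+|\nabla_{t,x}\phi|\,|U|)$, and no undifferentiated $\phi$ appears. We have $2\gamma_2=(d+1)/2$ and $d/2\ge\gamma_2$. So \eqref{phi}, \eqref{tail} and Moser's inequality give
\begin{equation}\label{N}
\|N(t)\|_{L^1\cap H^m}\le C(\zeta_0+\zeta(t))^2(1+t)^{-d/2-1/4}.
\end{equation}

\emph{Step 2: $L^p$ bounds.} At $t=0$,
\[
V=J\,(\tilde U_0-\bar U)\circ X+\big(J\,\bar U\circ X-\bar U\big)-(\phi\bar U)_{x_1}.
\]
Since $X$ is the identity for large $|x_1|$, the last two terms integrate to zero in $x_1$. Hence $V(0)$ has mass $-[u]\delta_0$. By \eqref{heat}, $\|\langle x_1\rangle V(0)\|_{L^1}+\|V(0)\|_{H^m}\le C\zeta_0$.

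Apply Duhamel's formula to \eqref{V}, and use Corollary \ref{c:lin} and \eqref{N}. This bounds $\|V+\delta^\flat\bar U'\|_{L^p}$ by
\[
C\zeta_0(1+t)^{-\gamma_p}+C(\zeta_0+\zeta)^2\int_0^t(1+t-\tau)^{-\gamma_p}(1+\tau)^{-d/2-1/4}d\tau .
\]
For all $d\ge2$ and $p\le\infty$ we have $d/2+1/4>\max(1,\gamma_p)$, so the integral is $O((1+t)^{-\gamma_p})$. Since $JU=V+\phi\bar U'$, \eqref{tail} gives
\begin{equation}\label{Wp}
\|W(t)\|_{L^p}\le C(\zeta_0+\zeta(t)^2)(1+t)^{-\gamma_p},\qquad2\le p\le\infty .
\end{equation}

\emph{Step 3: derivatives.} In the original coordinates,
\begin{equation}\label{Weq}
\begin{aligned}
W_t+\sum_j\partial_j\big(F^j(\tilde U)-F^j(\check U)\big)&-Q(\tilde U)+Q(\check U)\\
&=\Big(\delta^\flat_t+\sum_{j\ge2}\delta^\flat_{x_j}A^j(\check U)\Big)\bar U'(x_1-\delta^\flat).
\end{aligned}
\end{equation}
Write the flux terms as $A^j(\tilde U)\partial_jW+(A^j(\tilde U)-A^j(\check U))\partial_j\check U$. Then \eqref{Weq} takes the form \eqref{W}, with
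\[
\|G\|_{H^m}\le C(\zeta_0+\|W\|_{H^m})\|W\|_{H^m}+C\zeta_0(1+t)^{-\gamma_2}.
\]
The smallness hypothesis of Proposition \ref{p:damp} follows from \eqref{heat} and \eqref{main}. That proposition and \eqref{Wp} with $p=2$ prove \eqref{claim}. By continuity, $\zeta(t)\le C\zeta_0$ for all $t$ if $\zeta_0$ is small, and the solution is global.

\emph{Step 4: from $\delta^\flat$ to $\delta$.} For $t\ge1$, $(1-P)\delta$ is $O(\zeta_0e^{-\theta t})$ in every Sobolev norm. This gives \eqref{rp} and \eqref{rm}. For $t\le1$, use the elementary inequality
\[
\Big|\int f\,dx_1\Big|^2\le C\|f\|_{L^\infty}\int|x_1f|\,dx_1 .
\]
It shows that $\|\delta_0\|_{L^2}\le C\zeta_0$. Hence $\|\cR-W\|_{L^2}\le\|\bar U'\|_{L^2}\|\delta-\delta^\flat\|_{L^2}\le C\zeta_0$, which completes \eqref{r2}.
\end{proof}

\section{Sharpness}

\subsection{Optimality of the rate}

\begin{proof}[Proof of Theorem \ref{t:sharp}\textup{(i)}]
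The functions $\Psi_j=(\bar A^j-\bar a_j)\bar U'$, $2\le j\le d$, are linearly independent. Otherwise $L_\eta\bar U'=-i(\bar a\cdot\eta)\bar U'$ for some real $\eta\ne0$, contradicting (L2). Choose $\vartheta\in C_c^\infty(\RR)$ with $\langle\Psi_2,\vartheta\rangle=1$ and $\langle\Psi_j,\vartheta\rangle=0$ for $j>2$.

Pair \eqref{Weq} with $\vartheta$ in $x_1$. By \eqref{delta} and \eqref{heat}, the right side becomes $\delta^\flat_{x_2}+O(t^{-\gamma_p-1/2})$ in $L^p(\RR^{d-1})$. Now apply $P$, and average in time over $[t,t+1]$ against a smooth bump of integral one. All derivatives on the left then fall on $\vartheta$, on the kernel of $P$, or on the bump. Therefore
\[
\|P^2\delta_{x_2}(t)\|_{L^p}\le C\sup_{t\le\tau\le t+1}\|W(\tau)\|_{L^p}+O(t^{-\gamma_p-1/2}).
\]
Since $\delta_0\in L^1$, the standard asymptotics for the heat equation give
\[
t^{\gamma_p}\|P^2\delta_{x_2}(t)\|_{L^p}\to c_p\Big|\int\delta_0\Big|,\qquad c_p>0 .
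\]
As $\cR-W$ decays exponentially, the result follows.
\end{proof}

\subsection{Necessity of the high-frequency condition}

\begin{proof}[End of the proof of Theorem \ref{t:large}]
Apply \eqref{rm} to data $\bar U+\nu f$, with $f$ in the Schwartz class. Divide by $\nu$ and let $\nu\to0$. At fixed $t$ we have $\nu^{-1}(\tilde U-\bar U)\to e^{tL}f$ in $L^2$. Weak lower semicontinuity gives, for $t\ge1$,
\[
\|e^{tL}f\|_{H^m}\le C(1+t)^{-\gamma_2}\|f\|_{H^m}+C\|\langle x_1\rangle f\|_{L^1}.
\]
This extends to complex $f$ by linearity. Take $f=\Lambda^{-m}f_n$, with $f_n$ as in \eqref{packet}. The last term tends to zero as $n\to\infty$. So $h(t)\le C(1+t)^{-2\gamma_2}$ for $k=m$, and Lemma \ref{l:ray} provides $H$.

For large $M$, the operator $\frac12(H+H^*)+M\Lambda^{-2}$ is positive definite and still satisfies \eqref{lyap}. All operators involved commute with translations in $\tilde x$, so these inequalities hold uniformly at each $\eta$. If $(\lambda-\cL_\eta)Y=G$ with $\Re\lambda\ge0$, they give
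\[
\|Y\|\le C\|G\|+C\|Y\|_{H^{-1}}.
\]
On the other hand, the equation gives
\[
\|Y\|_{H^{-1}}\le C\min(\langle\eta\rangle^{-1},|\lambda|^{-1})(\|Y\|+\|G\|).
\]
Thus $\|Y\|\le C\|G\|$ for $|(\lambda,\eta)|\ge R$, with $R$ large. Invertibility follows by continuation from large real $\lambda$. This is ($\cD$4) in $H^m$, and hence in $L^2$ by \eqref{iso}.
\end{proof}

\subsection{An example with trapping}

\begin{proof}[Proof of Theorem \ref{t:sharp}\textup{(ii)}]
Let $U=(u,v_1,v_2,y_1,y_2)$ and $F^j=\nabla_U\Psi^j$, where
\begin{gather*}
\Psi^1=\tfrac16u^3+uv_1+\tfrac18v_2^2+y_1^2-y_2^2,\qquad\Psi^2=uv_2+2(1+u^2)y_1y_2,\\
q=-(v_1,\ v_2,\ b(v_1)y_1,\ b(v_1)y_2).
\end{gather*}
Here $\eps>0$ is small and fixed, and $b:\RR\to[0,1]$ is smooth, with $b(0)=1$ and $b=0$ on $[\eps^2/4,\infty)$. There is a stationary profile
\[
\bar u=-\eps\tanh(\eps x_1/2),\qquad\bar v_1=-\bar u',\qquad\bar v_2=0,\qquad\bar y=0 .
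\]
Conditions (A1)--(A3) hold with $A^0=I$. Along the profile, $A(U,\xi)$ is block diagonal. The $(u,v)$ block has eigenvalues within $|\xi|/4$ of $0$ and $\pm|\xi|$. The $y$ block has eigenvalues $\pm2(\xi_1^2+\mu^2\xi_2^2)^{1/2}$, where $\mu=1+\bar u^2$. All five are simple and $A^1$ is invertible, so (H) holds.

The linearized equations decouple. For the $(u,v)$ system, which does not depend on $\eps$, the profile is weak. So this block satisfies ($\cD$1)--($\cD$3) by Theorem \ref{t:weak}. (That theorem does not apply to the full system, because $b$ depends on $\eps$.) The other block is
\[
y_t=-2iK_\eta y-\bar b\,y,\qquad
K_\eta=-i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\partial_1+\eta\mu\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The operator $K_\eta$ is self-adjoint. The function $\bar b=b(\bar v_1)\ge0$ vanishes near $x_1=0$ and tends to $1$ at infinity. An eigenfunction with $\Re\lambda\ge0$ must satisfy $\bar by=0$. It then vanishes on a half-line, and hence everywhere by uniqueness for the ODE. So this block contributes a nonvanishing factor to $D$, and the full system satisfies ($\cD$1)--($\cD$3).

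As $\eta\to+\infty$, $K_\eta^2=-\partial_1^2+\eta^2\mu^2+O(\eta)$, where $\mu$ increases with $|x_1|$ from $\mu(0)=1$. Choose $\kappa>0$ such that $\mu^2\ge1+3\kappa$ on a neighborhood of $\operatorname{supp}\bar b$. Let $E_\eta$ be the spectral projection of $K_\eta^2$ onto $[0,(1+\kappa)\eta^2]$. By Weyl's bound it has rank $O(\eta)$. By Agmon's estimate \cite{Ag}, the normalized eigenfunctions in its range are $O(e^{-c\eta})$ in $L^2(\operatorname{supp}\bar b)$. Thus $\|E_\eta\bar b\|\le Ce^{-c\eta}$.

Fix $\phi\in C_c^\infty(\RR;\RR^2)$ with $\|\phi\|=1$, supported where $\mu^2\le1+\kappa/4$. Then
\[
K_\eta^2\ge\eta^2-C\eta,\qquad (K_\eta^2\phi,\phi)\le(1+\kappa/4)\eta^2+C\eta .
\]
Chebyshev's inequality gives $\|E_\eta\phi\|\ge3/4$ for large $\eta$. The solution with data $\phi$ has norm at most $1$, and $E_\eta$ commutes with $K_\eta$. Consequently
\[
\|y(t)\|\ge\|E_\eta y(t)\|\ge\tfrac34-Cte^{-c\eta}.
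\]

Finally, take data $f$ whose only nonzero component is $y=\phi(x_1)\phi_2(x_2)e^{inx_2}$, where $0\ne\hat\phi_2\in C_c^\infty(-1,1)$. Then $\|e^{tL}f\|_{L^2}\ge c$ for $t\le e^{cn/2}$ and large $n$, while $\|\langle x_1\rangle f\|_{L^1}+\|f\|_{H^k}\le Cn^k$. Here $\delta=0$. Linearizing the estimate in the statement, as in the preceding proof, would give $c\le Cn^ke^{-\sigma cn/2}$ for all large $n$. This is impossible.
\end{proof}

\end{document}
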